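\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}
\newtheorem{remark}[example]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}

\newcommand{\f}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Lorentzian flows on hyperbolic 3-manifolds]{Lorentzian flows on closed hyperbolic 3-manifolds via desingularization of leaf spaces}
\author{Claude}
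\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are closed hyperbolic $3$-manifolds carrying a one-dimensional Lorentzian foliation, with any prescribed constant transverse curvature. No such manifold carries a Riemannian, a transversely holomorphic or a transversely complete Lorentzian flow. Our flat examples are ergodic and their two lightlike foliations are minimal. Hence neither constant curvature nor the density of leaves can replace completeness in the classification of Boubel, Mounoud and Tarquini. The proof replaces a Lorentzian branch point by the non-Hausdorff leaf space of a regular foliation, without changing the ambient manifold. We show that this is possible exactly when the order of branching is odd.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geometric structure transverse to a flow tends to restrict the topology of the ambient manifold severely. (By a \textit{flow} we mean a one-dimensional foliation.) In dimension three this principle has led to several complete classifications. Carri\`ere \cite{carriere} listed the Riemannian flows on closed $3$-manifolds, and Brunella and Ghys \cite{brunella,ghyshol} listed the transversely holomorphic ones. In both cases the manifold is finitely covered by a Seifert manifold or by a torus bundle over the circle. In particular its simplicial volume vanishes, and it is never hyperbolic.

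\textit{Lorentzian flows}, whose holonomy preserves a transverse metric of signature $(1,1)$, are less well understood. They include the \textit{algebraic Anosov flows}: up to finite covers, these are the suspensions of hyperbolic toral automorphisms and the geodesic flows of hyperbolic surfaces. By work of Ghys \cite{ghysanosov}, no other Anosov flow has a Lorentzian orbit foliation. The main general result is due to Boubel, Mounoud and Tarquini \cite{bmt}: up to finite covers, a \textit{transversely complete} Lorentzian flow on a closed $3$-manifold is Riemannian or algebraic Anosov. Once more only Seifert manifolds and torus bundles occur. The same paper exhibits an incomplete flow outside this list, which is still equicontinuous on a dense open set. Transversely flat Lorentzian flows are also transversely affine, and there the classification results of Matsumoto \cite{matsumoto} require hypotheses on the developing map or on the holonomy group. See \cite{fz} for a recent discussion of how little is known about flat transverse structures in general.

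These works leave two basic questions open. \textit{Can a closed hyperbolic $3$-manifold carry a Lorentzian flow? And does the Riemannian--Anosov dichotomy survive without completeness, if one assumes instead that the transverse curvature is constant, or that some leaf is dense?} Our goal is to answer both.

Our construction has a parallel in the work of Caramello, Puel Martins and Costa e Silva \cite{cmc}, who study a singular Lorentzian space by presenting it as the leaf space of a \textit{regular} Lorentzian foliation. Their main application is to orbifolds, whose singularities are finite quotients of a smooth model. We consider singularities of the opposite kind, namely finite \textit{branched covers} of a smooth model. These occur along the singular orbits of pseudo-Anosov suspensions, and so they are abundant on hyperbolic manifolds. It turns out that such a branch point can often be traded for finitely many regular points of a non-Hausdorff leaf space, with no change in the ambient manifold. This leads to our main result.

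\begin{thmx}\label{thmA}
For every $\kappa\in\R$ there are infinitely many closed hyperbolic $3$-manifolds that carry a Lorentzian flow of constant transverse curvature $\kappa$.
\end{thmx}

We know of no earlier Lorentzian flow, of any curvature, on a closed $3$-manifold of positive simplicial volume. In fact, no invariant that is monotone under maps of degree one can be bounded by the existence of such a flow, unless it is bounded on all $3$-manifolds:

\begin{corx}\label{corB}
Every closed connected oriented $3$-manifold is the target of a map of degree one from a closed hyperbolic $3$-manifold that carries a transversely flat Lorentzian flow.
\end{corx}

For $\kappa=0$ the manifolds are explicit, and the dynamics can be described well enough to answer the second question in the negative.

\begin{thmx}\label{thmC}
Let $\varphi$ be an orientation-preserving pseudo-Anosov homeomorphism of a closed orientable surface of genus at least $2$. Suppose that the number of prongs at each singularity is congruent to $2$ modulo $4$, and that $\varphi$ fixes every singularity and every prong. Then the mapping torus of $\varphi$ carries a transversely flat Lorentzian flow $\f$ with the following properties.
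\begin{itemize}
\item[i)] $\f$ is ergodic, and its closed leaves with hyperbolic holonomy are dense.
\item[ii)] Every leaf of each of the two lightlike foliations of $\f$ is dense.
\item[iii)] $\f$ contains a Reeb annulus, and every associated bundle-like metric has an incomplete horizontal lightlike geodesic.
\end{itemize}
Such homeomorphisms exist in every genus at least $2$.
\end{thmx}

Meigniez \cite{meigniez} and Nakayama \cite{nakayama} obtained regular transversely affine foliations of pseudo-Anosov mapping tori from \textit{one} of the two singular invariant foliations. The difficulty here is to treat both at once while keeping them transverse. Pairs of transverse minimal foliations whose intersection contains a Reeb annulus were found on unit tangent bundles by Matsumoto and Tsuboi \cite{mt}, and have been studied by Fenley and Potrie \cite{fp}. Theorem \ref{thmC} provides such pairs on hyperbolic manifolds.

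The congruence in Theorem \ref{thmC} reflects the exact scope of the desingularization. Branched Lorentzian flows, their tubes and their orders are defined in Section \ref{sub:branched}; a singular orbit with $2k$ prongs has order $k$.

\begin{thmx}\label{thmD}
Consider a branched Lorentzian flow of curvature $\kappa$ on a closed $3$-manifold $M$. There is a Lorentzian flow on $M$ that agrees with it outside a compact subset of the interior of its tubes if and only if all its orders are odd. In that case the new flow can be chosen of constant transverse curvature $\kappa$.
\end{thmx}

Section \ref{sec:prelim} fixes the terminology and introduces branched Lorentzian flows, together with the two examples we need. Section \ref{sec:resolve} contains the local construction, which is explicit, and the proof of Theorem \ref{thmD}.

In Section \ref{sec:geometry} we compare the resolved flow with the branched one. The applications to hyperbolic manifolds are proved in Section \ref{sec:main}.

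\section{Preliminaries}\label{sec:prelim}

Manifolds, maps and tensors are smooth unless we say otherwise. We write $z=x+iy$, and $D_r=\{z\in\C:|z|\leq r\}$.

\subsection{Lorentzian flows}

We use the language of \cite[Section 3]{cmc}, specialized to dimension three. A \textit{Lorentzian flow} on a $3$-manifold $M$ is a pair $(\f,g_\intercal)$ consisting of a one-dimensional foliation and a symmetric $(0,2)$-tensor, subject to the following condition. Near each point there is a submersion $\pi$ to a Lorentzian surface $(S,h)$ whose fibers define $\f$ and for which $g_\intercal=\pi^*h$. The tensor determines the foliation, since $T\f=\ker g_\intercal$. The flow has \textit{constant transverse curvature} $\kappa$ if all the surfaces $(S,h)$ have curvature $\kappa$, and it is \textit{transversely flat} if $\kappa=0$. Lorentzian flows lift to covering spaces.

The two families of lightlike curves of $S$ pull back to two transverse families of surfaces, each a union of leaves. When these families can be distinguished globally, they define the \textit{lightlike foliations} $\f^+$ and $\f^-$.

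A semi-Riemannian metric on $M$ is an \textit{associated bundle-like metric} if it turns the maps $\pi$ into semi-Riemannian submersions. Vectors orthogonal to the leaves are then called \textit{horizontal}. Horizontal lifts of geodesics of $S$ are geodesics, by O'Neill's formulas \cite{oneill}, which hold in any signature.

We call $\f$ \textit{ergodic} if every measurable union of leaves has zero or full Lebesgue measure; almost every leaf is then dense. A \textit{Reeb annulus} is an embedded annulus which is a union of leaves, and on which $\f$ is diffeomorphic to the foliation of $[a,b]\times\R/\ell\Z$ induced by the level curves of $e^t(x-a)(b-x)$.

\subsection{Branched Lorentzian flows}\label{sub:branched}

Identify $(u,v)\in\R^2$ with $u+iv\in\C$. For $\kappa\in\R$, the surface
$$\LL_\kappa=\{(u,v):1+\kappa uv>0\},\qquad h_\kappa=\frac{4\,\dif u\,\dif v}{(1+\kappa uv)^2},$$
is Lorentzian of curvature $\kappa$, and the \textit{boosts} $B^t(u,v)=(e^tu,e^{-t}v)$ are isometries. Given a map $f\colon D_r\to\LL_\kappa$, put
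\begin{equation}\label{eq:Phi}
\Phi_f\colon D_r\times\R\longrightarrow\LL_\kappa,\qquad \Phi_f(z,t)=B^t(f(z)).
\end{equation}
Sweeping a map by a one-parameter group in this way is a classical source of geometric structures with cyclic holonomy; compare \cite{st}. The tensor $\Phi_f^*h_\kappa$ is invariant under translations in $t$, so it descends to the solid torus $D_r\times\R/\ell\Z$ for every $\ell>0$. It defines a Lorentzian flow of curvature $\kappa$ wherever $\Phi_f$ is a submersion. For $f(z)=z^k$ with $k\geq2$, this holds exactly off the core $\{z=0\}$.

\begin{definition}\label{def:branched}
A \textit{branched Lorentzian flow of curvature $\kappa$} on a closed $3$-manifold $M$ consists of
\begin{itemize}
\item[i)] finitely many disjoint embedded solid tori $T_j\cong D_{r_j}\times\R/\ell_j\Z$, the \textit{tubes}, and integers $k_j\geq2$ with $|\kappa|r_j^{2k_j}<1$, the \textit{orders};
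\item[ii)] a Lorentzian flow $\f_0$ of constant transverse curvature $\kappa$ on the complement of the cores, whose transverse metric on $T_j$ is $\Phi_f^*h_\kappa$ with $f(z)=z^{k_j}$.
\end{itemize}
\end{definition}

Thus the local quotient at a core is the $k_j$-fold cover of a Lorentzian disc, branched over its center.

\begin{example}[Pseudo-Anosov suspensions]\label{ex:pA}
Let $\varphi$ be an orientation-preserving pseudo-Anosov homeomorphism of a closed orientable surface $\Sigma$; see \cite{flp}. Off a finite singular set, $\Sigma$ has an atlas with transition maps $w\mapsto\pm w+c$ in which $\varphi$ reads $w\mapsto\pm B^\ell(w)+c$, where $e^\ell>1$ is the stretch factor. The invariant foliations are $u=\text{const.}$ and $v=\text{const.}$ The metric $h_0$ is well defined and $\varphi$-invariant off the singular set. Hence it induces a transversely flat Lorentzian flow $\f_0$ on the mapping torus
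$$M_\varphi=(\Sigma\times\R)/\big((q,t)\sim(\varphi(q),t+\ell)\big)$$
minus the singular orbits.

Suppose that each singularity has an even number of prongs, and that $\varphi$ fixes all singularities and all prongs. Around a singularity where each invariant foliation has $2k$ prongs there is a coordinate $z$ such that $w=z^k$ is locally a chart of the atlas. The boosts lift to a one-parameter group of homeomorphisms $b^t$ of $\C$, smooth off $0$, with $(b^tz)^k=B^t(z^k)$. Since $\varphi$ fixes the prongs, $\varphi=b^\ell$ near $z=0$. Therefore, for small $r$, the map
$$(z,t)\longmapsto[b^tz,t],\qquad z\in D_r,\quad 0\leq t\leq\ell,$$
induces a topological embedding of $D_r\times\R/\ell\Z$ in $M_\varphi$, which is a smooth embedding off the core. We use it to define the smooth structure along the core. In these coordinates $\f_0$ is given by the submersion $(b^tz)^k=B^t(z^k)$. So $M_\varphi$ carries a branched Lorentzian flow of curvature $0$, with one tube of order $k$ for each singularity with $2k$ prongs.
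\end{example}

\begin{example}[Geodesic flows]\label{ex:geodesic}
Let $G=\mathrm{PSL}(2,\R)$, $a_t=\mathrm{diag}(e^{t/2},e^{-t/2})$ and $A=\{a_t:t\in\R\}$. The unit tangent bundle of a closed orientable hyperbolic surface is $N=\Gamma\backslash G$, and its geodesic flow is defined by the submersion $\pi\colon G\to G/A$. The Killing form induces a $G$-invariant Lorentzian metric of nonzero constant curvature on $G/A$. Multiplying it by a constant of either sign, we obtain any curvature $\kappa\neq0$. This makes the geodesic flow a Lorentzian flow of curvature $\kappa$.

Let $\gamma$ be a closed leaf, of minimal period $\ell$. After conjugating $\Gamma$ we have $\gamma=\{\Gamma a_t:t\in\R\}$ and $a_\ell\in\Gamma$. The isometry $a_t$ of $G/A$ fixes $o=\pi(1)$, and its differential there has eigenvalues $e^{\pm t}$. Since local isometries are determined by their $1$-jets, there is a local isometry $\iota\colon(\LL_\kappa,0)\to(G/A,o)$ with $a_t\circ\iota=\iota\circ B^t$ near $0$, for small $t$. Choose a local lift $\sigma$ of $\iota$ to $G$ with $\sigma(0)=1$. For small $r$, the map $(z,t)\mapsto\Gamma a_t\sigma(z)$ embeds $D_r\times\R/\ell\Z$ as a neighborhood of $\gamma$. In these coordinates the transverse metric is $\Phi_{\mathrm{id}}^*h_\kappa$, because both tensors are invariant under translations in $t$ and they agree for small $t$.
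\end{example}

\section{Resolution of branch points}\label{sec:resolve}

We shall keep the form \eqref{eq:Phi} and replace $z^k$ by another map. The new map cannot be an immersion of the disc, since its differential must wind $k-1$ times along the boundary. However, the boost direction may supply the missing rank.

\subsection{Admissible maps}

For a map $f$ from a plane domain to $\R^2$ we write $f=(u,v)$ and
$$H=uv,\qquad \Phi_f=(U,V)=(e^tu,e^{-t}v).$$

\begin{definition}
The map $f$ is \textit{admissible} if $\dif f$ is invertible at every critical point of $H$.
\end{definition}

\begin{lemma}\label{lem:criterion}
The map $\Phi_f$ is a submersion if and only if $f$ is admissible. In that case the critical points of $H$ are exactly the zeros of $f$, and they are nondegenerate saddles.
\end{lemma}

\begin{proof}
We have
$$\dif U\wedge\dif V=(\dif u+u\,\dif t)\wedge(\dif v-v\,\dif t)=\dif u\wedge\dif v-\dif H\wedge\dif t,$$
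which vanishes precisely where both $\dif u\wedge\dif v$ and $\dif H$ vanish. This gives the first claim. Zeros of $f$ are always critical for $H$. If $f$ is admissible, then $(u,v)$ are local coordinates near each critical point of $H=uv$, and the second claim follows.
\end{proof}

\begin{example}\label{ex:enneper}
Let $f(z)=z^3-\bar z$, which up to normalization is a planar projection of Enneper's minimal surface. Its differential is singular only at the points $z=e^{i\theta}/\sqrt3$, where its image is the line $ie^{i\theta}\R$. Now $\dif H=\im(f\,\dif f)$, and at these points
$$\im\big(f\cdot ie^{i\theta}\big)=\tfrac{1}{\sqrt3}\big(\tfrac13\cos4\theta-1\big)\neq0.$$
So $f$ is admissible. The triple zero of $z^3$ has been replaced by the five simple zeros $0,\pm1,\pm i$.
\end{example}

To treat every odd order we need an elementary inequality. For a real polynomial $P(z)$, let $Q_P$ be the polynomial in $x,y$ defined by $\im P=yQ_P$. On the real axis $Q_P=P'$.

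\begin{lemma}\label{lem:poly}
For every odd $k\geq3$ there is a monic polynomial $P$ of degree $k$, with $k$ distinct real roots, such that for all $z\in\C$
\begin{equation}\label{eq:ineq}
|P'(z)|\leq1\quad\Longrightarrow\quad Q_P(z)>-\tfrac12.
\end{equation}
\end{lemma}

\begin{proof}
We first check \eqref{eq:ineq} for $P_0(z)=z^k$. With $z=\rho e^{i\theta}$ we have
$$Q_{P_0}=\rho^{k-1}\frac{\sin k\theta}{\sin\theta}.$$
As $k$ is odd, this is even and $\pi$-periodic in $\theta$, so we may take $0\leq\theta\leq\pi/2$. The fraction is nonnegative for $\theta\leq\pi/k$. For $\theta\geq\pi/k$ its absolute value is at most $1/\sin(\pi/k)<k/2$. Since $|P_0'|\leq1$ means $\rho^{k-1}\leq1/k$, we obtain \eqref{eq:ineq} for $P_0$.

Now let $P_\varepsilon(z)=\prod_{j=1}^k(z-j\varepsilon)$. If \eqref{eq:ineq} failed along a sequence $\varepsilon\to0$, there would be points $z_\varepsilon$ with $|P_\varepsilon'(z_\varepsilon)|\leq1$ and $Q_{P_\varepsilon}(z_\varepsilon)\leq-1/2$. They are bounded, because $P_\varepsilon'$ has leading coefficient $k$ and bounded coefficients. A limit point would contradict \eqref{eq:ineq} for $P_0$. So $P=P_\varepsilon$ works for small $\varepsilon>0$.
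\end{proof}

\begin{proposition}\label{prop:model}
Let $k\geq3$ be odd and $r>0$. There is an admissible map $f=(u,v)\colon\C\to\C$ such that
\begin{itemize}
\item[i)] $f(z)=z^k$ for $|z|\geq r/2$, and $|f|\leq r^k$ on $D_r$;
\item[ii)] for some interval $[a,b]\subset(-r/2,r/2)$, the function $v$ vanishes on a neighborhood of $[a,b]$ in the real axis, while $u|_\R$ has simple zeros at $a$ and $b$ and no zero between them.
\end{itemize}
\end{proposition}

\begin{proof}
Take $P$ from Lemma \ref{lem:poly}, with roots $x_1<\dots<x_k$, and write $Q=Q_P$. We start with
$$f_1(z)=P(z)+iy,\qquad\text{so that}\qquad u=\re P,\quad v=y(1+Q).$$
Applying $\partial_x-i\partial_y$ to $u$ and to $v$ gives $P'$ and $-i(P'+1)$, respectively. Hence
$$(\partial_x-i\partial_y)H=vP'-iu(P'+1)=-i(P'f_1+u),$$
and the critical points of $H$ are the solutions of
\begin{equation}\label{eq:crit}
P'f_1=-u.
\end{equation}

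We claim that every solution of \eqref{eq:crit} is a zero of $f_1$. At a solution with $f_1\neq0$ we have $|P'|=|u|/|f_1|\leq1$, so $Q>-1/2$ by \eqref{eq:ineq}. If $y=0$, then $f_1=u$, whence $Q=P'=-1$, a contradiction. If $y\neq0$, then $P\neq0$, and since the roots of $P$ are real,
$$y\,\im(P'\overline P)=y\,|P|^2\im\sum_{j}\frac1{z-x_j}=-y^2|P|^2\sum_j\frac1{|z-x_j|^2}<0.$$
But $\im(f_1P)=uy(1+2Q)$, and \eqref{eq:crit} gives $P'=-u\overline{f_1}/|f_1|^2$. Therefore
$$y\,\im(P'\overline P)=\frac{uy\,\im(f_1P)}{|f_1|^2}=\frac{u^2y^2(1+2Q)}{|f_1|^2}\geq0.$$
This contradiction proves the claim.

Next, the Jacobian determinant of $f_1$ is $|P'|^2+\re P'$. Suppose it vanishes at a zero of $f_1$. Then $|P'|\leq1$, so $Q>-1/2$, and $v=0$ forces $y=0$. The point is thus a root of $P$, at which the real number $P'=Q>-1/2$ satisfies $P'(P'+1)=0$. So $P'=0$, which is impossible because the roots are simple. We conclude that $f_1$ is admissible.

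It remains to cut off and rescale. Let $\chi\colon\C\to[0,1]$ equal $1$ on $D_1$ and vanish outside $D_2$. For $R>1$ put
$$f_R(z)=z^k+\chi(z/R)\big(f_1(z)-z^k\big).$$
The difference $f_1-z^k$ is a polynomial in $x,y$ of degree at most $k-1$. Hence $\|\dif(f_R-z^k)\|\leq C|z|^{k-2}$ for $|z|\geq R$, with $C$ independent of $R$. The differential of $z^k$ is a similarity of ratio $k|z|^{k-1}$, so for $R>C/k$ the differential $\dif f_R$ is invertible on $\{|z|\geq R\}$. As $f_R=f_1$ on $D_R$, the map $f_R$ is admissible. Fix such an $R$ larger than all $|x_j|$. Then $f(z)=\delta^kf_R(z/\delta)$ is admissible for every $\delta>0$. For small $\delta$ it satisfies (i), and it satisfies (ii) with $a=\delta x_1$ and $b=\delta x_2$.
\end{proof}

\subsection{The parity criterion}

\begin{proof}[Proof of Theorem \ref{thmD}]
Suppose that all orders are odd. On a tube $D_r\times\R/\ell\Z$ of order $k$, take $f$ as in Proposition \ref{prop:model}. Since $|f|\leq r^k$ and $|\kappa|r^{2k}<1$, it maps $D_r$ into $\LL_\kappa$. By Lemma \ref{lem:criterion}, the tensor $\Phi_f^*h_\kappa$ defines a Lorentzian flow of curvature $\kappa$ on the whole tube. It coincides with the given transverse metric for $|z|\geq r/2$. Making this replacement in every tube, we obtain the required flow on $M$.

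Conversely, suppose that a tube of order $k$ carries a Lorentzian flow $(\f,g_\intercal)$ which agrees with the branched one near the boundary. Lift it to the contractible space $D_r\times\R$. There $g_\intercal$ is the symmetric product of two pointwise independent $1$-forms $\alpha$ and $\beta$, and we can choose a $1$-form $\eta$ that vanishes nowhere on $T\f$. Along the circle $\partial D_r\times\{0\}$, the matrix of any coframe with respect to $(\dif x,\dif y,\dif t)$ is a loop in $\mathrm{GL}(3,\R)$. The loop of $(\alpha,\beta,\eta)$ is null-homotopic, as this coframe extends over the disc.

Write $z^k=u+iv$ and $(U,V)=(e^tu,e^{-t}v)$. Along the circle $g_\intercal$ is a multiple of $\dif U\,\dif V$. So, possibly after exchanging them, $\alpha$ is a multiple of $\dif U$ and $\beta$ is a multiple of $\dif V$. Thus $(\alpha,\beta,\eta)$ differs from the coframe $(\dif U,\dif V,\dif t)$ by a lower triangular matrix, and the latter differs from $(\dif u,\dif v,\dif t)$ by an upper triangular matrix. The groups of invertible triangular matrices have contractible components, so the loop of $(\dif u,\dif v,\dif t)$ is null-homotopic too. This loop is multiplication by $kz^{k-1}$ on the first two coordinates and the identity on the third. It represents $k-1$ times the generator of $\pi_1(\mathrm{GL}^+(3,\R))\cong\Z/2\Z$. Hence $k$ is odd.
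\end{proof}

We call the flow built in the first half of this proof a \textit{resolution} of the branched flow.

\section{Transverse geometry of the resolutions}\label{sec:geometry}

In this section $\f$ is a resolution of a branched Lorentzian flow $\f_0$ on $M$. We fix a tube $T=D_r\times\R/\ell\Z$ of order $k$, and let $f=(u,v)$ be the admissible map used in it. The function $H=uv=UV$ is constant on the leaves of $\f|_T$. Likewise $H_0=\frac12\im z^{2k}$ is constant on the leaves of $\f_0|_T$, and $H=H_0$ for $|z|\geq r/2$. The zeros of $H_0$ divide $\partial D_r$ into $4k$ open arcs.

\begin{lemma}\label{lem:tree}
No level set of $H$ contains a simple closed curve. The set $Z=\{H=0\}\cap D_r$ is a tree with $2k-1$ interior vertices, and each component of $D_r\setminus Z$ meets $\partial D_r$ in exactly one of the $4k$ arcs.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:criterion}, $H$ has no local extremum. This gives the first assertion, and it shows that every component of $D_r\setminus Z$ meets $\partial D_r$. The gradient of $H$ has degree $1-2k$ along $\partial D_r$, and each of its zeros has index $-1$. So there are $2k-1$ critical points, all lying on $Z$. Thus $Z$ is a finite graph without cycles, having $2k-1$ vertices of valence four and $4k$ vertices of valence one. It has $6k-1$ vertices and $6k-2$ edges, and is therefore connected. The path in $Z$ joining the two ends of a boundary arc separates that arc from all the others.
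\end{proof}

The next result says that almost every leaf leaves the tube exactly where it did before the resolution.

\begin{proposition}\label{prop:passage}
Every leaf of $\f|_T$ on which $H\neq0$ is a compact arc, possibly reduced to a point, with its ends on $\partial T$. Two points of $\partial T\cap\{H\neq0\}$ lie on the same leaf of $\f|_T$ if and only if they lie on the same leaf of $\f_0|_T$.
\end{proposition}

\begin{proof}
Let $c=c_1c_2\neq0$. Each component of $\Phi_f^{-1}(c_1,c_2)$ is the graph of $t=\log(c_1/u)$ over a component of $\{H=c\}\cap D_r$. By Lemmas \ref{lem:criterion} and \ref{lem:tree}, the level set $\{H=c\}\subset\C$ is a union of properly embedded lines. This proves the first assertion.

On $\partial D_r$ we have $H=\frac12r^{2k}\sin2k\theta$, so each boundary arc contains at most two solutions of $H=c$. If it contains only one, the level curve touches $D_r$ there from the outside, and the corresponding leaves of both restricted flows are points. If it contains two, the level curve crosses $\partial D_r$ transversely at both. By Lemma \ref{lem:tree}, the curve entering at one of them can only exit at the other. The same is true for $H_0$. Finally, for both flows the change in $t$ between the two ends is determined by the constancy of the first component of the submersion, which equals $e^t\re z^k$ on the boundary.
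\end{proof}

The leaves over the tree behave quite differently.

\begin{proposition}\label{prop:incomplete}
The flow $\f$ contains a Reeb annulus, and every associated bundle-like metric on $M$ has an incomplete horizontal lightlike geodesic.
\end{proposition}

\begin{proof}
Take $[a,b]$ as in Proposition \ref{prop:model}(ii), and let $W=[a,b]\times\R\subset D_r\times\R$. Since $-\mathrm{id}$ is an isometry of $\LL_\kappa$, we may assume in this proof that $u>0$ on $(a,b)$. The strip $W$ is a domain in the regular level surface $\{V=0\}$, on which the leaves are the level curves of $U=e^tu(x)$. Write $u(x)=e^{w(x)}(x-a)(b-x)$ with $w$ smooth. The substitution $t\mapsto t+w(x)$ shows that $W$ projects to a Reeb annulus in $T$.

Fix an associated bundle-like metric, lift it to $D_r\times\R$, and let $Y$ be the horizontal lift of $-\partial_u$ through $\Phi_f$. Then $YV=0$ and $YU=-1$. The curves $s\mapsto(c-s,0)$ are lightlike geodesics of $h_\kappa$, because the conformal factor is constant along $\{v=0\}$. So the integral curves of $Y$ in $\{V=0\}$ are horizontal lightlike geodesics.

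Suppose they all extend to complete geodesics of $M$. We have $U\geq0$ on $W$, with equality exactly on $\partial W$. Hence the integral curve $\gamma_q$ of $Y$ starting at $q\in W$ cannot cross $\partial W$ before time $U(q)$. By completeness it is defined on $[0,U(q)]$, and $\gamma_q(U(q))\in\partial W$. Then $q\mapsto\gamma_q(U(q))$ is a continuous retraction of the connected strip $W$ onto its disconnected boundary, which is absurd.
\end{proof}

\begin{remark}
These results describe the effect of the resolution on the leaf space of $D_r\times\R$. Before it, this space has $4k$ open quadrants around one branch point. By Proposition \ref{prop:passage} the quadrants survive unchanged. The branch point is replaced by $2k-1$ regular points, one for each interior vertex of $Z$. The two points corresponding to $a$ and $b$ have no disjoint neighborhoods, since leaves inside $W$ accumulate on both. Thus smoothness is gained at the cost of the Hausdorff property, in contrast with the realization of orbifolds used in \cite{cmc}.
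\end{remark}

\section{Lorentzian flows on hyperbolic manifolds}\label{sec:main}

Recall that a topological $3$-manifold has a unique smooth structure up to diffeomorphism. So the choices of smooth structure made along the cores do not affect whether a manifold is hyperbolic.

\subsection{The flat case}

We use three standard properties of a pseudo-Anosov homeomorphism of a closed surface \cite[Expos\'es 9 and 10]{flp}. It is ergodic for the invariant area, its periodic points are dense, and every leaf of either invariant foliation in the complement of the singular set is dense.

\begin{proof}[Proof of Theorem \ref{thmC}]
By Example \ref{ex:pA}, $M=M_\varphi$ carries a branched Lorentzian flow $\f_0$ of curvature $0$ whose orders are all odd. Let $\f$ be a resolution. Item (iii) is Proposition \ref{prop:incomplete}.

Let $E$ be the complement of the interiors of the tubes. Let $K\subset M$ be the union of the cores and of the leaves of $\f_0$ that pass through the prongs. The set $K$ has measure zero, and it contains the set $\{H_0=0\}$ of each tube. A compact leaf segment of $\f_0$ makes only finitely many passages through a tube that reach $\{|z|\leq r/2\}$, and elsewhere the two flows agree. Proposition \ref{prop:passage} therefore yields two facts.
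\begin{itemize}
\item[a)] Two points of $E\setminus K$ on the same leaf of $\f_0$ lie on the same leaf of $\f$.
\item[b)] The leaf of $\f$ through any point meets $\inte E$, except possibly for points in the sets $\{H=0\}$ of the tubes. These sets are null and nowhere dense.
\end{itemize}

(i) The manifold $M$ is orientable, and the local forms $\dif u\wedge\dif v$ on $E$ and $\dif U\wedge\dif V$ on the tubes fit together to a transverse orientation. So $\f$ is the orbit foliation of a smooth action $\psi_s$ of $\R$. Let $\psi^0_s$ be the suspension action, whose regular orbits are the leaves of $\f_0$. Given a measurable union $X$ of leaves of $\f$, put
$$X_0=\bigcup_{s\in\mathbb{Q}}\psi^0_s\big((X\cap\inte E)\setminus K\big).$$
By (a), this measurable set is a union of leaves of $\f_0$, and $X_0\cap\inte E=(X\cap\inte E)\setminus K$. By the ergodicity of $\varphi$ it has zero or full measure. After replacing $X$ by its complement if necessary, $X\cap\inte E$ is therefore null. By (b), $X$ is contained, up to a null set, in $\bigcup_{s\in\mathbb{Q}}\psi_s(X\cap\inte E)$. So $X$ is null, and $\f$ is ergodic.

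A regular periodic orbit of $\varphi$ gives a closed leaf of $\f_0$ with holonomy $\pm B^{m\ell}$ for some $m\neq0$. This leaf avoids $K$, since points on a prong converge to a singularity under forward or backward iteration. Apply Proposition \ref{prop:passage} to it and to the nearby leaves. We obtain a closed leaf of $\f$ with the same trace on $E$ and the same return map on a small transversal in $\inte E$. These closed leaves are dense in $E$, and so by (b) they are dense in $M$.

(ii) The maps $\pm B^t+c$ preserve each of the two coordinate directions, so the lightlike foliations $\f^\pm$ and $\f_0^\pm$ are globally defined. We treat $\f^+$, which is given in a tube $T$ by the level sets of $U$. The argument for $\f^-$ is the same.

The leaves of $\f^+|_T$ are the cylinders over the components of $\{u=0\}$ and the graphs $t=\log(c/u)$ over the components of $\{u\neq0\}$. The set $\{u=0\}$ is a regular curve, because $U$ is a submersion, and it contains no circle, because it lies in the tree $Z$. Each component of $\{u\neq0\}$ contains a component of $D_r\setminus Z$. By Lemma \ref{lem:tree}, all these leaves reach $\partial T$. Hence every leaf of $\f^+$ meets $E$.

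Off the core, the leaves of $\f_0^+|_T$ are cylinders over rays and graphs over sectors. Each of them meets $\partial T$ in a connected curve. Consequently a path in a leaf $L_0$ of $\f_0^+$ with ends in $E$ can be rerouted along the boundaries of the tubes, inside $L_0$, so as to avoid the regions $\{|z|\leq r/2\}$. Thus $L_0\cap E$ lies in a single leaf of $\f^+$. Moreover $L_0$ is dense in $M$, being the saturation by $\f_0$ of a dense curve in $\Sigma$.

Any leaf of $\f^+$ therefore contains some $L_0\cap E$, and its closure contains $E$. This closure is a union of leaves, and every leaf meets $E$, so it equals $M$.

It remains to produce $\varphi$ in a given genus $n\geq2$. Put $k=2n-1$, and let two standard generators of the free group $\pi_1(\mathbb{T}^2\setminus\{0\})$ act on $\Z/k\Z$ by $j\mapsto j+1$ and $j\mapsto-j$. Their commutator is a translation by $\pm2$, which is a $k$-cycle since $k$ is odd. This defines a $k$-sheeted branched cover $\Sigma\to\mathbb{T}^2$ with a single point over $0$, and $\Sigma$ has genus $n$ by the Riemann--Hurwitz formula. The automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of $\mathbb{T}^2$ permutes the finitely many isomorphism classes of $k$-sheeted covers of $\mathbb{T}^2\setminus\{0\}$, so some positive power of it lifts to $\Sigma$. Pulling back the eigencoordinates, we see that the lift is pseudo-Anosov, with one singularity, which has $2k\equiv2\pmod4$ prongs. A further power fixes all the prongs.
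\end{proof}

\subsection{Arbitrary curvature}

We shall need the following results on hyperbolic $3$-manifolds.
\begin{itemize}
\item[1)] The mapping torus of a pseudo-Anosov homeomorphism of a closed surface of genus at least $2$ is hyperbolic (Thurston; see \cite{otal}).
\item[2)] Let $c$ be a primitive closed geodesic on a closed orientable hyperbolic surface. If $c$ is \textit{filling}, that is, if it meets every noncontractible loop, then the complement of the corresponding orbit in the unit tangent bundle admits a complete hyperbolic metric of finite volume \cite{fh}.
\item[3)] Let $\gamma$ be a knot in a closed orientable $3$-manifold $N$ whose complement admits such a metric. For all large integers $p$, the orbifold with underlying space $N$ and cone angle $2\pi/p$ along $\gamma$ is hyperbolic (Thurston's Dehn filling theorem; see \cite[Appendix B]{bp}).
\item[4)] Given a closed oriented hyperbolic $3$-manifold $M$ and a closed connected oriented $3$-manifold $N$, some finite cover of $M$ admits a map of degree one to $N$ \cite{liusun}.
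\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmA}]
The fundamental group of a closed hyperbolic manifold is infinite and residually finite. So the manifold has finite covers of arbitrarily large volume, and by Mostow rigidity these fall into infinitely many diffeomorphism types. Since Lorentzian flows lift to covers, it suffices to find one example for each $\kappa$. For $\kappa=0$, combine Theorem \ref{thmC} with (1).

Let $\kappa\neq0$. Choose a closed orientable hyperbolic surface $\Sigma$ and a primitive filling closed geodesic $c$ on it. Let $N$ be the unit tangent bundle, with the Lorentzian flow of curvature $\kappa$ from Example \ref{ex:geodesic}. Let $\gamma$ be the closed leaf over $c$, with the neighborhood $T=D_r\times\R/\ell\Z$ found there; we may assume $|\kappa|r^2<1$. By (2) and (3) there is an odd prime $p$ for which the orbifold $\mathcal O$ with cone angle $2\pi/p$ along $\gamma$ is hyperbolic. Denote its orbifold fundamental group by $\Lambda$.

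We look for a manifold cover of $\mathcal O$ with no twisting along the branch locus. The orbifold fundamental group of $T$ is
$$\langle\mu\rangle\times\langle\lambda\rangle\cong\Z/p\Z\times\Z,$$
where $\mu$ is a meridian and $\lambda$ is a circle $\{z=\text{const.}\}$. By Selberg's lemma, $\Lambda$ has a torsion-free normal subgroup $\Lambda_0$ of finite index. Since $\mu$ has order $p$ in $\Lambda$, the preimage of $\Lambda_0$ in $\langle\mu\rangle\times\langle\lambda\rangle$ meets $\langle\mu\rangle$ trivially. It is thus generated by one element $\lambda^d\mu^j$ with $d\geq1$.

The natural homomorphism $\Lambda\to\pi_1(N)\to\pi_1(\Sigma)$ kills $\mu$ and sends $\lambda$ to $[c]$. The group $\pi_1(\Sigma)$ is residually free \cite{baumslag}, and free groups are residually finite $p$-groups. So $\pi_1(\Sigma)$ maps to a finite $p$-group in which $[c]^d$ is nontrivial, and hence has order $m$ divisible by $p$. Let $\Lambda_1$ be the kernel of the resulting homomorphism on $\Lambda$. The preimage of $\Lambda_0\cap\Lambda_1$ in $\langle\mu\rangle\times\langle\lambda\rangle$ is generated by $(\lambda^d\mu^j)^m=\lambda^{dm}$.

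Now $M=\mathbb{H}^3/(\Lambda_0\cap\Lambda_1)$ is a closed hyperbolic manifold, and $M\to N$ is a regular cover branched along $\gamma$. Each component of the preimage of $T\setminus\gamma$ corresponds to the subgroup $\langle\mu^p,\lambda^{dm}\rangle$ of $\pi_1(T\setminus\gamma)\cong\Z^2$. So on each component of the preimage of $T$ the projection has the form
$$D_{r^{1/p}}\times\R/dm\ell\Z\longrightarrow D_r\times\R/\ell\Z,\qquad(z,t)\longmapsto(z^p,t).$$
It pulls $\Phi_{\mathrm{id}}^*h_\kappa$ back to $\Phi_f^*h_\kappa$ with $f(z)=z^p$. The geodesic flow therefore lifts to a branched Lorentzian flow of curvature $\kappa$ on $M$, all of whose orders equal $p$. Since $p$ is odd, Theorem \ref{thmD} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Apply (4) to a mapping torus from Theorem \ref{thmC}, which is hyperbolic by (1), and lift the flow to the resulting finite cover.
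\end{proof}

\begin{remark}
We have not determined which closed $3$-manifolds carry a Lorentzian flow. The obstruction in Theorem \ref{thmD} concerns only modifications supported in the tubes. It does not exclude Lorentzian flows of another kind on a mapping torus whose monodromy has, say, a singularity with three or four prongs. In particular, we do not know whether \textit{every} closed hyperbolic $3$-manifold has a finite cover that carries a Lorentzian flow.
\end{remark}

\end{document}
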